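\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=.72]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{question*}{Question}

\newcommand{\es}{\mathbb{S}^2}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rigidity and sharp stability of octahedral colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of the unit sphere is orthogonal if orthogonal points always receive different colors. Holmsen and Lee proved that an orthogonal 4-coloring of $\es$ whose classes have non-empty interiors comes from a regular octahedron. We strengthen this in two directions. First, we allow any finite number of colors, provided that every great circle meets at most three of them, and for semialgebraic classes we prove the corresponding statement in every dimension. Second, we show that a measurable 4-coloring of $\es$ in which a proportion $\eps$ of the orthogonal pairs is monochromatic is within $O(\sqrt{\eps\log(1/\eps)})$ of an octahedral coloring. This rate, including the logarithm, is best possible.
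\end{abstract}

\maketitle

\section{Introduction}

Let $\sn$ be the unit sphere in $\RR^n$, where $n\ge3$. By a \emph{coloring} we mean a partition $\sn=S_1\cup\dots\cup S_k$ into finitely many non-empty \emph{classes}. It is \emph{orthogonal} if no class contains two orthogonal points.

An orthonormal basis divides the sphere into $2^n$ open orthants, and we call the union of two opposite ones a \emph{double orthant}. A coloring is \emph{octahedral} if, for some orthonormal basis, the $2^{n-1}$ double orthants are monochromatic and have distinct colors. For orthogonal 4-colorings of $\es$ this agrees with the definition of Holmsen and Lee \cite{HL}. They call a non-empty open set $D\subset\es$ a \emph{dominating set} of $S$ if no great circle meets $D$ without meeting $S$, and their main result reads as follows.

\begin{theorem*}[Holmsen--Lee]
If each class of an orthogonal 4-coloring of $\es$ has a dominating set, then the coloring is octahedral.
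\end{theorem*}

The dimension and the number of colors are fixed here, and not a single monochromatic orthogonal pair is allowed.

\begin{question*}
How much of this rigidity remains with more colors, in higher dimensions, or when a few orthogonal pairs are monochromatic?
\end{question*}

In an orthogonal 4-coloring of $\es$ a great circle misses the color of its poles, so it meets at most three classes. Our first result shows that rigidity follows from this property alone. In this form it extends to all dimensions.

\begin{theorem}\label{circles}
Consider an orthogonal coloring of $\sn$ with any number of classes, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n=3$ and every class is Lebesgue measurable;
\item[(b)] $n=3$ and every class has a dominating set;
\item[(c)] $n\ge3$ and every class is semialgebraic.
\end{enumerate}
Then the coloring is octahedral, or some great circle meets at least $n+1$ classes.
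\end{theorem}

Case (b) contains the Holmsen--Lee theorem. The number $n+1$ is best possible in every dimension, and prescribing the total number of colors would not do: $\mathbb S^3$ has orthogonal 8-colorings which are not octahedral (see Section \ref{C}).

Our second result determines the exact order of stability of the octahedral coloring. Let $\sigma$ be the uniform probability measure on $\es$, and $\nu$ the rotation invariant probability measure on orthogonal pairs. The \emph{defect} of a measurable coloring is the $\nu$-measure of the set of monochromatic pairs.

\begin{theorem}\label{stable}
There are absolute constants $c,C>0$ such that the following holds for all $0<\eps\le1/2$.
\begin{enumerate}
\item[(a)] Every measurable 4-coloring of $\es$ with defect at most $\eps$ agrees with some octahedral coloring outside a set of measure at most $C\sqrt{\eps\log(1/\eps)}$.
\item[(b)] Some measurable 4-coloring of $\es$ with defect at most $\eps$ differs from every octahedral coloring on a set of measure at least $c\sqrt{\eps\log(1/\eps)}$.
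\end{enumerate}
\end{theorem}

Theorem \ref{circles} is proved in Section \ref{P1}. One lemma from that section is the starting point for the proof of Theorem \ref{stable} in Section \ref{P2}. Section \ref{C} contains examples and says what we have not proved.

\bigskip

{\bf\em Remarks and historical notes.}
That an orthogonal coloring of $\es$ needs four colors follows from the theorem of Kochen and Specker \cite{KS}; see also \cite{GZ}. Holmsen and Lee asked whether all orthogonal 4-colorings are octahedral, and the question was recently recalled by Didin and Voronov \cite{DV}. Noel \cite{Noel}, adapting an idea of Cherkashin and Voronov \cite{CV1}, proved that the circular chromatic number of the orthogonality graph on $\es$ is four. For $n=3$, bounding the number of colors on great circles amounts to considering local colorings of this graph in the sense of \cite{EFH}. We know of no earlier quantitative or higher-dimensional version of the Holmsen--Lee theorem.

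Several ideas below are borrowed. That boundaries between disjoint pairs of colors lie on a common great circle is the central observation of \cite{HL}, and Section \ref{dom} adapts the arguments of that paper. The use of density points goes back to Falconer \cite{Fal}. Density points and compactness of spherical averaging were applied to sets without orthogonal pairs by DeCorte and Pikhurko \cite{DP}. The covering used in Lemma \ref{meas} is analogous to the ``missing color'' argument of \cite{CV2}. Long walks on which only two colors are available at each step also appear in \cite{CV1,Noel}.

\section{Proof of Theorem \ref{circles}}\label{P1}

We assume that no great circle meets more than $n$ classes, and show that the coloring is octahedral. Write $x^\perp$ for the set of points of the sphere orthogonal to $x$, and call a set $A$ \emph{symmetric} if $A=-A$. The set $S_i\cup(-S_i)$ contains no orthogonal pair and meets the same great circles as $S_i$.

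\begin{obs}\label{orth}
Let $x$ have no zero coordinate, and let $O$ be a double orthant not containing $x$. Then $x$ is orthogonal to a point of $O$, and there is a non-empty open set of great circles through $x$, each of which meets $n$ double orthants other than $O$.
\end{obs}

\begin{proof}
For $y\in O$ the products $x_ky_k$ do not all have the same sign, so some $y\in O$ is orthogonal to $x$. The set $y^\perp$ misses the closure of $O$. Take a great circle through $x$ inside $y^\perp$, and perturb it about $x$ so that it crosses the coordinate hyperplanes at distinct points.
\end{proof}

In cases (a) and (c) it therefore suffices to find a basis for which each double orthant lies, up to a null set, in one of the sets $S_i\cup(-S_i)$. Indeed, the double orthants then get distinct colors. If a point $x$ did not have the color of its double orthant, Observation \ref{orth} and Fubini's theorem would give a great circle through $x$ with $n$ further colors.

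By a \emph{map} we mean a finite family of non-empty, pairwise disjoint, symmetric open sets $V_i\subset\sn$ with dense union, such that no $V_i$ contains an orthogonal pair and no great circle meets more than $n$ of them. Let $F_i$ be the closure of $V_i$. Any given point of $F_i$ can be moved into $V_i$ by an arbitrarily small rotation. It follows that the interiors of the $F_i$ again form a map, so we always assume that $V_i$ is the interior of $F_i$. It also follows that
\begin{equation}\label{VF}
x\cdot y\ne0\qquad\text{for all }x\in V_i,\ y\in F_i .
\end{equation}
In particular, every connected subset of $F_i$ lies in an open hemisphere.

\subsection{Maps on the two-dimensional sphere}

\begin{lemma}\label{plane}
Every map on $\es$ consists of the four double orthants of an orthonormal basis.
\end{lemma}

\begin{proof}
A \emph{wall of type $\{i,j\}$}, where $i\neq j$, is a compact connected subset of $F_i\cap F_j$ with more than one point. We need three facts.

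\emph{(i) A connected open set $U$ which contains no wall lies in a single $V_i$.} The sets $U\cap F_i\cap F_j$ are closed in $U$ and have dimension at most zero. Hence so does their union, and it does not disconnect $U$ \cite[Chapters II and IV]{HW}. The rest of $U$ is the disjoint union of the open sets $U\cap V_i$. So one $V_i$ is dense in $U$, and then $U\subset V_i$.

\emph{(ii) Walls $W,W'$ of disjoint types lie on a common great circle.} Otherwise there are points $a\ne b$ in $W$ and $a'\ne b'$ in $W'$ spanning different great circles. The great circle through generic interior points of the arcs $ab$ and $a'b'$ strictly separates $a$ from $b$, and $a'$ from $b'$. All nearby great circles do the same, so they meet $W$ and $W'$. Four successive small rotations now produce a great circle meeting four of the $V_i$.

\emph{(iii) For every wall there is a wall of disjoint type.} Let $a\neq b$ lie on a wall of type $\{i,j\}$, and consider the open lune $L=\{y: y\cdot a>0>y\cdot b\}$. For $y\in L$ the circle $y^\perp$ meets the wall. By \eqref{VF}, $L$ misses $V_i\cup V_j$, and hence $F_i\cup F_j$. Since $L$ contains an orthogonal pair, it contains a wall by (i).

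By (ii) and (iii), all walls of a given type $T$ lie on one great circle $\gamma_T$, and disjoint types have the same circle. Suppose $\gamma_T\ne\gamma_U$, and let $T',U'$ be types disjoint from $T,U$ respectively. Each of $T,T'$ meets each of $U,U'$, so $\{T,T'\}$ and $\{U,U'\}$ are different perfect matchings of the same four colors. Thus there are at most three circles $\gamma_T$.

By (i), no region cut out by these circles contains an orthogonal pair. So there are exactly three circles, and they cut the sphere into eight triangles with vertices $\pm v_1,\pm v_2,\pm v_3$. In each triangle the vertices have non-negative inner products, which forces $v_1,v_2,v_3$ to be orthonormal. Different double orthants have different colors by Observation \ref{orth}.
\end{proof}

\subsection{Measurable classes}
The next lemma proves case (a). We state it in the form needed in Section \ref{P2}.

\begin{lemma}\label{meas}
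Let $A_1,\dots,A_k$ be symmetric measurable sets covering almost all of $\es$. Suppose that $\nu(A_i\times A_i)=0$ for all $i$, and that almost every great circle meets at most three of the $A_i$ in positive length. Then, up to null sets, four of the $A_i$ are the double orthants of an orthonormal basis and the others are empty.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of density points of $A_i$, let $U_i$ be the interior of $\overline{D_i}$, and let $E_i$ be the set of $y$ such that $y^\perp$ meets $D_i$ in positive length. By hypothesis, almost every point lies in some $D_l\setminus E_l$ and in at most three of the $E_i$. Let $I(y)$ be the set of $i$ such that $y^\perp$ meets $D_i\cup U_i$. We claim that
\begin{equation}\label{open}
\text{every neighborhood of $y$ meets }\textstyle\bigcap_{i\in I(y)}E_i\text{ in positive measure.}
\end{equation}

Suppose first that $y^\perp$ contains points $x_i\in D_i$ for all $i$ in some set $I$. Pick $z\in y^\perp$ different from all $\pm x_i$. For small $r$ and $|z'-z|<r$, let $\Gamma(z')$ be the arc of points $y'\in z'^\perp$ with $|y'-y|<2r$. Its length is of order $r$. Each of the circles $y'^\perp$ passes through $z'$ and has an arc of length $r$ within distance $4r$ of $x_i$. Since $x_i$ is a density point, polar coordinates about $z'$ show that $\Gamma(z')\setminus E_i$ has length $o(r)$, uniformly in $z'$.

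This has two consequences. First, integrating over $z'$ shows that $\bigcap_{i\in I}E_i$ has positive measure near $y$. Second, if $y^\perp$ meets $U_j$, we may take $z\in U_j$ and $z'\in D_j$. This gives points $y'$ arbitrarily near $y$ such that $y'^\perp$ meets $D_i$ for all $i\in I\cup\{j\}$. Meeting $U_j$ is an open condition, so repeated use of the second consequence, followed by the first, proves \eqref{open}.

By \eqref{open}, every $y$ satisfies $|I(y)|\le3$ and lies in $\overline{D_l}$ for some $l\notin I(y)$. Hence the closed sets
\[C_l=\{y\in\overline{D_l}: y^\perp\cap U_l=\emptyset\}\]
cover $\es$. As $\operatorname{int}C_l\subset U_l$, the non-empty sets among $\operatorname{int}C_l\setminus\bigcup_{j<l}C_j$ form a map. By Lemma \ref{plane} we may assume that $U_l$ contains the double orthant $O_l$ for $l=1,\dots,4$. If some $x\in O_l$ belonged to $D_j$ with $j\ne l$, Observation \ref{orth} would give a circle $y^\perp$ through $x$ with $|I(y)|\ge4$. The lemma follows.
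\end{proof}

\subsection{Classes with dominating sets}\label{dom}
In case (b) it suffices, by the Holmsen--Lee theorem, to exclude $k\ge5$ classes. In this subsection $F_i$ is the closure of $S_i\cup(-S_i)$, and $R_i$ is the union of all dominating sets of $S_i$.

If $x\in R_i$ and $y\perp x$, then $y^\perp$ meets $S_i$, so $y\notin S_i$. Thus $x^\perp$ misses $S_i$ and $R_i$. Since $R_i$ is open, $x^\perp$ even misses $F_i$ and $\overline{R_i}$. A great circle which meets the convex hull of a component $K$ of $R_i$ also meets $K$. So $K$ is convex, and $\partial K$ is a closed convex curve in an open hemisphere. This curve is covered by the $F_j$ with $j\ne i$.

A \emph{wall} of $K$ of type $\{i,j\}$ now means a non-degenerate arc in $\partial K\cap F_j$, where $j\neq i$. If there is one, we call $j$ a \emph{neighbor} of $K$. The walls of $K$ are dense in $\partial K$.

Fact (ii) above remains true. Indeed, suppose that walls of $K$ and $K'$ have disjoint types and are not on one great circle. Keeping this property, shrink them until each misses the other and its antipode. As in (ii), some great circle meets $K$, $K'$ and both walls. Moving its two points on the walls slightly, into the neighboring classes, gives a great circle with four colors.

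\begin{claim}
A component $K$ of $R_i$ is either \emph{pure}, meaning that it has a single neighbor, or \emph{full}, meaning that all colors other than $i$ are its neighbors.
\end{claim}

\begin{proof}
Suppose $m\ne i$ is not a neighbor, and let $p\in R_m$. The closed sets $T_j=\partial K\cap F_j$, with $j$ a neighbor, cover $\partial K$. A great circle through $p$ which meets $K$ cannot enter through $T_j$ and leave through $T_l$ with $l\ne j$, since a nearby circle would have the colors $i,j,l,m$. If $p\in K$, the $T_j$ are therefore disjoint, and $K$ is pure because $\partial K$ is connected. If $R_m$ misses $K$, choose $p$ so that the two tangents from $p$ touch $\partial K$ in single points. The two remaining open arcs then lie in the same $T_j$ and meet no other, so again $K$ is pure.
\end{proof}

By (ii), the type of the walls of a pure component intersects the type of every wall. Suppose that $K$ and $K'$ are full and have colors $i\ne i'$. For distinct $a,b\notin\{i,i'\}$, their walls of types $\{i,a\}$ and $\{i',b\}$ lie on one great circle. As $k\ge5$, this is the same circle for all $a,b$. The remaining walls of $K$ have type $\{i,i'\}$ and cannot all lie on one more circle, so $\{i,i'\}$ intersects every type. A component of a third color $a$ is then pure, with neighbor $i$, say. But $\{a,i\}$ is disjoint from $\{i',b\}$, a contradiction.

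It follows that there is a color $i$ such that \emph{every component of every $R_j$, $j\ne i$, has its boundary in $F_i$.} If there is a full component, we take its color. If there is none, the types intersect pairwise and cover at least five colors, so they have a common element.

Finally, fix $j\ne i$, and choose $p$ orthogonal to a point $x\in R_i$ and to a point of $R_j$. A small disc around $p$ misses $F_i\cup F_j$. Let $l$ be the color of $p$. Since components of $R_j$ have their boundaries in $F_i$, there are two great circles through $p$ which meet both $R_j$ and $S_i$. Inside the disc they have color $l$ only, and the interior of the convex hull of these two crossing arcs dominates $S_l$. Thus $p\in R_l$. Now $x^\perp$ passes through $p$, so it meets the boundary of a component of $R_l$, and hence $F_i$. This contradiction proves case (b).

\subsection{Higher dimensions}
In case (c), put $A_i=S_i\cup(-S_i)$. The non-empty interiors of the sets $A_i\setminus\bigcup_{l<i}A_l$ form a semialgebraic map. We must show that this map $(V_i)$, normalized as above, consists of double orthants. We use the following standard facts \cite{BCR}. Each $F_i=\overline{V_i}$ has finitely many components, which we call \emph{cells}. The set $Z=\sn\setminus\bigcup V_i$ is a smooth hypersurface outside a set of dimension at most $n-3$. The cone over $Z$ lies in the zero set of a non-zero polynomial. We identify subsets of the sphere with the cones over them.

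\begin{claim}
Every cell is convex.
\end{claim}

\begin{proof}
Suppose that a cell $K\subset F_i$ is not convex. The interior $Q$ of its convex hull meets $V_i$ and is not contained in $F_i$. So $Q$ contains a point $x_0$ near which $Z$ is a smooth hypersurface, with $V_i$ on one side and some $V_j$, $j\ne i$, on the other. Let $u$ be a unit normal of $Z$ at $x_0$.

Choose $x\in Q\cap V_j$ and put $Y=x^\perp$. By \eqref{VF}, $Y$ misses $F_j$. It also misses $F_i$. Indeed, $K$ lies weakly on one side of $y^\perp$ for every $y\in V_i$, hence for every $y\in F_i$, and so $x\cdot y\ne0$. Let $\pi$ be the orthogonal projection onto the span of $Y$. Since $x_0\in u^\perp\setminus Y$, we have $\pi u\ne0$.

Choose points $a_l\in V_l$ generically, so that $\pi u$ is not in the span of any $n-2$ of the $\pi a_l$. By \eqref{VF} there is $c>0$ such that $|a_l\cdot y|\ge2c$ for all $l$ and all unit vectors $y\in F_l$. For $y\in V_l$ let $g(y)=\sgn(a_l\cdot y)\,a_l$. If $z$ is a generic unit vector, every line parallel to $z$ meets the cone over $Z$ in a finite set. By dominated convergence,
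\[G(q)=\frac1{2\tau}\int_{-\tau}^{\tau}g(q+tz)\,dt\]
is then continuous in $q\in Y$. Fix $\tau>0$, independently of $z$, so small that these segments miss $F_i\cup F_j$ and $G(q)\cdot q\ge c$.

The map $\pi G/|\pi G|\colon Y\to Y$ is homotopic to the identity, and therefore onto. So $\pi G(q)$ is a positive multiple of $\pi u$ for some $q\in Y$. By the choice of the $a_l$, the great circle through $q$ and $z$ meets at least $n-1$ sets $V_l$ with $l\ne i,j$. Moreover $q\cdot u\ge c|\pi u|$, because $|G|\le1$. As $z\to x_0$, every limit of these circles is thus transversal to $Z$ at $x_0$. For $z$ near $x_0$ the circle therefore meets $V_i$ and $V_j$ as well, which makes $n+1$ sets.
\end{proof}

Each cell is the intersection of half-spaces separating it from the other cells, so it is a pointed polyhedral cone. We call the unit vectors on its extreme rays \emph{vertices}. Cells with a common point have different colors.

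\begin{claim}\label{univ}
Every vertex belongs to every $F_l$.
\end{claim}

\begin{proof}
Choose $z\in V_l$ outside all hyperplanes spanned by facets of cells. We show by induction on $r\le n-1$ that if $p$ is in the relative interior of a face of codimension $r$ of a cell $K$, then every neighborhood of $p$ contains a segment parallel to $z$ which meets the interiors of $r+1$ cells.

This is clear for $r=0$, so let $r\ge1$. For small $t>0$ the points $p\pm tz$ lie in the interiors of cells $K^\pm$. These cells are different, since $p$ is not interior to a cell, and so $K^+\cap K^-$ lies in a hyperplane. The faces of $K$ of codimension $r-1$ containing $p$ span $\RR^n$. Hence one of them has relative interior points $p'$ arbitrarily near $p$ and outside $K^+$, say. By induction, a segment very near $p'$ meets the interiors of $r$ cells other than $K^+$. When prolonged, it meets the interior of $K^+$ too.

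For a vertex $p$ we get a great circle through $z$ which meets the interiors of $n$ cells containing $p$. Their colors are distinct, so one of them is $l$.
\end{proof}

Let $\pm p_1,\dots,\pm p_m$ be the vertices. They span $\RR^n$. By Claim \ref{univ} and \eqref{VF}, each cell lies on one side of each $p_i^\perp$. Consequently, a unit vector orthogonal to $n-1$ linearly independent vertices is itself a vertex. No vertex $q$ is orthogonal to $n$ of the $p_i$, since a short generic segment crossing these $n$ hyperplanes near $q$ would meet $n+1$ cells containing $q$.

It follows that any $n$ of the $p_i$ are independent, and that different $(n-1)$-tuples have different normals. So $\binom m{n-1}\le m$, which for $n\ge3$ gives $m=n$. The vertex orthogonal to all $p_i$ with $i\ne j$ can only be $\pm p_j$. Thus the $p_i$ form an orthonormal basis and the cells are its orthants. This completes the proof of Theorem \ref{circles}.

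\section{Proof of Theorem \ref{stable}}\label{P2}

For part (a) we replace each class $S_i$ by $A_i=S_i\cup(-S_i)$, so that a point may have several colors. Put
\[\eps=\sum_i\nu(A_i\times A_i),\qquad \delta=\min\,\sigma\Big(\bigcup_i(A_i\setminus O_i)\Big),\]
where the minimum is over all orthonormal bases and all numberings $O_1,\dots,O_4$ of their double orthants. This $\eps$ is at most four times the defect, so it suffices to prove that $\eps\ge c\,\delta^2/\log(e/\delta)$. Suppose not. Then there is a sequence of such coverings with $\delta>0$ and
\begin{equation}\label{small}
\eps=o\big(\delta^2/\log(e/\delta)\big).
\end{equation}
We suppress the index of the sequence and pass to subsequences freely.

First of all, $\delta\to0$. To see this, let $f_i$ be a weak limit of the indicator of $A_i$. The operator $T$ of averaging over $x^\perp$ is compact on $L^2(\es)$, since its eigenvalues are the Legendre values $P_l(0)\to0$. Hence $\langle f_i,Tf_i\rangle=0$, while $\sum f_i\ge1$. Almost every $x$ thus has $Tf_i(x)=0$ for some $i$, and Lemma \ref{meas} applies to the sets $\{f_i>0\}$. So $f_i$ vanishes outside a double orthant $O_i$, which means that $\sigma(A_i\setminus O_i)\to0$.

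Rotate each covering so that the standard basis attains the minimum. We name the colors by sign vectors $s=(s_1,s_2,s_3)$, with $s$ and $-s$ identified, and put $B=\bigcup_s(A_s\setminus O_s)$. Thus $\sigma(B)=\delta$, and a point of $O_s$ which does not have color $s$ belongs to $B$. Our goal is to find a better basis. Points will be represented by arbitrary non-zero vectors on their lines.

\subsection{The location of the errors}
Let $B_k$ be the set of points $x$ having the color obtained from the sign vector of $x$ by changing its $k$th entry. Up to a null set, $B=B_1\cup B_2\cup B_3$. Let $R$ be the set of $x\in\es$ with $|x_k|\ge|x_ix_j|/2$ whenever $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{weight}
We have $\sigma(B\cap R)\le C\delta^2$, and $\int_{B_k}|x_k|\,d\sigma\le C\delta^2$ for each $k$.
\end{lemma}

\begin{proof}
Parametrizing a pair of points by the great circle through them gives
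\[\sigma(B)^2=c\int_{\es}\int_{B\cap x^\perp}\int_{B\cap x^\perp}|y\times y'|\,dy\,dy'\,d\sigma(x).\]
So the points $x$ for which $B\cap x^\perp$ has length at least $1/5$ have measure $O(\delta^2)$.

By symmetry, consider $k=3$ and a unit vector $x\in B_3$ with positive coordinates. It has color $s=(+,+,-)$. The circle $x^\perp$ crosses $O_s$ in the arc from $(x_3,0,-x_1)$ to $(0,x_3,-x_2)$, of length $\arctan(x_3/(x_1x_2))$. Every point of this arc lies in $A_s$ or in $B$. If $x_3\ge x_1x_2/2$, the length exceeds $2/5$, so $x^\perp$ meets $A_s$ or $B$ in length at least $1/5$. Such points $x$ have measure $O(\eps+\delta^2)=O(\delta^2)$. This proves the first bound, and accounts for the part of the integral where $x_3$ is the largest coordinate.

If $x_3\le\max(x_1,x_2)$, consider the points $(y_1,y_2,-1)$ of the arc with $1/2\le y_1/y_2\le2$. They satisfy $y_1,y_2\le2$, so they lie in $R$, and they form an arc of length at least $cx_3$. Integration over $x$ bounds the rest of the integral by $C(\eps+\sigma(B\cap R))$.
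\end{proof}

\subsection{Magnifying a vertex}

\begin{lemma}\label{blow}
There are constants $p_{kl}$, $k\ne l$, with the following property. Put $e_k'=e_k+\delta\sum_{l\ne k}p_{kl}e_l$, and let $O'_s$ be the set of $x$ for which $(x\cdot e_k')_k$ has sign vector $\pm s$. Then $B'=\bigcup_s(A_s\setminus O_s')$ has measure $o(\delta)$.
\end{lemma}

\begin{proof}
Consider the points $x=(\delta u,1)$ and $y=(v,\delta h)$, where $u\in\RR^2$, $v\in\mathbb S^1$ and $h\in\RR$. They are orthogonal exactly when $u$ lies on the line $\ell(v,h)=\{u:u\cdot v+h=0\}$. Let $f_s(u)$ and $g_s(v,h)$ be weak-$*$ limits of the indicator of $A_s$ in these coordinates, so that $\sum f_s\ge1$ and $\sum g_s\ge1$.

For bounded $u$, the measure $\nu$ is comparable to $\delta^2\,du\,dv$, whereas $\eps=o(\delta^2)$. The Radon transform of functions supported in a disc is compact on $L^2$, being the operator $T$ in central projection, up to smooth positive weights. Hence for almost every $(v,h)$,
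\begin{equation}\label{limit}
g_s(v,h)>0\quad\Longrightarrow\quad f_s=0\text{ almost everywhere on }\ell(v,h).
\end{equation}
By Lemma \ref{weight}, $B_1\cup B_2$ has measure $O(\delta^2)$ in any region where $|y_1|$ and $|y_2|$ are bounded below. So if $v$ has signs $(s_1,s_2)$, then $g_s(v,h)$ vanishes unless $s$ is $(s_1,s_2,+)$ or $(s_1,s_2,-)=(-s_1,-s_2,+)$.

Let $X_{s_1s_2}$ be the set of density points of $\{f_{(s_1,s_2,+)}>0\}$. These four sets cover almost all of $\RR^2$. If a line meets two of them, then a positive measure of nearby lines meets both in positive length, as in the proof of Lemma \ref{meas}. By \eqref{limit}, \emph{no line of negative slope meets both $X_{++}$ and $X_{--}$, and no line of positive slope meets both $X_{+-}$ and $X_{-+}$.} Also, since $\sigma(B\cap R)=O(\delta^2)$, the set $X_{s_1s_2}$ contains arbitrarily distant points $u$ with signs $(s_1,s_2)$ and $1/2\le|u_1/u_2|\le2$.

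We claim that $b_1\le d_1$ for all $b\in X_{--}$ and $d\in X_{+-}$. If not, choose $a\in X_{++}$ with $a_1>b_1$ and $a'\in X_{-+}$ with $a'_1<d_1$. A point $u$ with $d_1<u_1<b_1$ and $u_2$ large is joined to $a,b$ by lines of negative slope, and to $a',d$ by lines of positive slope. So an open set of points lies in none of the four sets, which is impossible.

Thus $X_{--}$ lies weakly to the left, and $X_{+-}$ weakly to the right, of a line $u_1=\alpha$. In the same way a line $u_1=\beta$ separates $X_{-+}$ from $X_{++}$, and horizontal lines separate $X_{--}$ from $X_{-+}$, and $X_{+-}$ from $X_{++}$. High up, $X_{-+}$ and $X_{++}$ therefore fill the two sides of $u_1=\beta$. Far down, $X_{--}$ and $X_{+-}$ fill the two sides of $u_1=\alpha$. The condition on negative slopes gives $\alpha\le\beta$, and the one on positive slopes gives $\beta\le\alpha$. The horizontal lines coincide for the same reason. So, up to null sets, the four sets are the quadrants at a point $p=(p_{31},p_{32})$.

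Let $v$ have signs $(s_1,s_2)$. By \eqref{limit}, $g_{(s_1,s_2,+)}=0$ where $h+p\cdot v<0$, and $g_{(s_1,s_2,-)}=0$ where $h+p\cdot v>0$. Note that $y\cdot e_3'=\delta(h+p\cdot v)$. Hence, for fixed $M$, the points $y$ of the strip $|y_3|\le M\delta$ have no color other than $(\sgn y_1,\sgn y_2,\sgn(y\cdot e_3'))$, apart from a set of measure $o(\delta)$.

Define $e_1'$ and $e_2'$ in the same way. Then $B'$ has measure $o(\delta)$ in the three strips $|y_k|\le M\delta$, because the parts where two strips cross have measure $O(\delta^2)$. For large $M$, the sets $B'$ and $B$ agree outside the strips, and there they have measure at most $C\delta/M$ by Lemma \ref{weight}. Now let $M\to\infty$.
\end{proof}

\subsection{A random path}
So far we have only used $\eps=o(\delta^2)$. The logarithm enters in the next step.

\begin{lemma}\label{skew}
We have $p_{kl}=-p_{lk}$ for all $k\ne l$.
\end{lemma}

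This finishes the proof of part (a). Indeed, the vectors $e_k'$ are then within $O(\delta^2)$ of an orthonormal basis, and the minimality of $\delta$ gives $\delta\le\sigma(B')+O(\delta^2)=o(\delta)$, which is absurd.

\begin{proof}[Proof of Lemma \ref{skew}]
Suppose not. After permuting and reflecting coordinates, we have $\mu=p_{13}+p_{31}>0$. We fix a large $K$ and then a small $\theta>0$. The constants $C$ below depend only on the $p_{kl}$. Let $m$ be the integer with $K\delta\le2^{-m}\theta<2K\delta$, so that $m=O(\log(1/\delta))$. For $0\le j\le m$ put
\[w_j=\min(j+1,\,m-j+1,\,\sqrt m),\qquad \alpha_j=2^{-j}\theta/w_j,\qquad\beta_j=\alpha_{m-j}.\]
Then $\alpha_0=\theta$, $\alpha_j\ge K\delta$, $\alpha_j/4\le\alpha_{j+1}\le\alpha_j$ and $\alpha_{j+4}<\alpha_j/2$. Since $\sum w_j^{-2}\le6$, we also have
\begin{equation}\label{scales}
\sum_j\alpha_j\beta_j\le12K\theta\delta,\qquad\alpha_j\beta_j\ge\frac{K\theta\delta}m,\qquad\sum_j\frac\delta{\alpha_j}\le\frac4K .
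\end{equation}

Let $t_j=(-1)^j$. Choose independently and uniformly
\[\xi_0\in[\mu/4,\mu/2]-p_{13},\qquad a_j\in t_j[\alpha_j,2\alpha_j],\qquad b_j\in t_j[\beta_j,2\beta_j].\]
Define $\eta_j=-\xi_j-a_jb_j/\delta$ and $\xi_{j+1}=-\eta_j-a_{j+1}b_j/\delta$, and put
\[x^j=(\delta\xi_j,a_j,1),\qquad y^j=(1,b_j,\delta\eta_j).\]
Consecutive points of the path $x^0,y^0,x^1,\dots,x^m,y^m$ are orthogonal. By \eqref{scales}, $|\xi_j-\xi_0|$ and $|\eta_j+\xi_0|$ are at most $96K\theta$. Take $\theta$ so small that $96K\theta$, $2\theta|p_{12}|$ and $2\theta|p_{32}|$ are less than $\mu/8$. Then $|\xi_j|,|\eta_j|\le C$, and
\[x^0\cdot e_1'=\delta(\xi_0+p_{13}+p_{12}a_0)>0,\qquad y^m\cdot e_3'=\delta(\eta_m+p_{31}+p_{32}b_m)>0 .\]
For small $\delta$ it follows that $x^0\in O'_{(+,+,+)}$ and $y^m\in O'_{(+,t_m,+)}$.

We claim that at least one of the following events occurs:
\begin{enumerate}
\item[(I)] $x^0$ or $y^m$ lies in $B'$;
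\item[(II)] two consecutive points share a color;
\item[(III)] some $x^j$ has a color other than $(\pm,t_j,+)$, or some $y^j$ has a color other than $(+,t_j,\pm)$.
\end{enumerate}
Otherwise $x^0$ has color $(+,+,+)$. If $x^j$ has color $(+,t_j,+)$, then $y^j$ must have color $(+,t_j,-)=(-,t_{j+1},+)$, and then $x^{j+1}$ must have color $(+,t_{j+1},+)$. In the end $y^m$ has color $(+,t_m,-)$, so $y^m\in B'$ after all.

It remains to show that the three events have total probability less than one. Given all the $a_i$ and $b_i$, each $\xi_j$ and $\eta_j$ is uniform on an interval of length $\mu/4$. Orthogonal pairs $(r,a,1)$, $(1,b,-r-ab)$ are parametrized by $(r,a,b)$, and on bounded sets $\nu$ is comparable to $dr\,da\,db$.

The points $x^0$ and $y^m$ have densities at most $C/(\theta\delta)$. So (I) has probability $o(1)$ by Lemma \ref{blow}.

By \eqref{scales}, each consecutive pair has density at most $Cm/(K\theta\delta^2)$ with respect to $\nu$. The supports of these densities have bounded overlap, because $\alpha_{j+4}<\alpha_j/2$. So (II) has probability at most $Cm\eps/(K\theta\delta^2)$, which is $o(1)$ by \eqref{small}.

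For (III), choose $b$ uniformly from $[-2,-1]\cup[1,2]$, independently of the path, and consider the point $z=(1,b,-\delta\xi_j-a_jb)$ orthogonal to $x^j$. For large $K$ we have $|a_jb|>\delta|\xi_j|$. So $z$ lies in $O_{(+,-t_j,+)}$ for one sign of $b$, and in $O_{(-,-t_j,+)}$ for the other. If $x^j$ has one of these two colors, then with conditional probability at least $1/2$ the point $z$ shares a color with $x^j$ or lies in $B$. The pair $(x^j,z)$ has density at most $C/(\delta\alpha_j)$. The point $z$ has density at most $C/\alpha_j$, since $\xi_j$ is bounded and $(\xi_j,a_j)$ has density at most $C/\alpha_j$. So the probability that $x^j$ has one of these colors is at most
\[C\Big(\frac{\eps}{\delta\alpha_j}+\frac{\delta}{\alpha_j}\Big)\le\frac{2C\delta}{\alpha_j}.\]
The same holds for $y^j$, with $\beta_j$ in place of $\alpha_j$. By \eqref{scales}, (III) has probability at most $C/K$, which is less than $1/2$ for large $K$.
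\end{proof}

\subsection{The logarithm is necessary}
For part (b) we bend the edges of the octahedral coloring along a logarithmic profile. Let $\tau>0$ be small and put $N=\log(1/\tau)$. For a latitude $0<\lambda<\pi/2$, let
\[\lambda_*=\max(\lambda,\tau),\qquad f(\lambda)=\tau\log(\tau/\lambda_*^2),\]
so that $|f|\le\tau(N+1)$. Divide the circle of latitude $\lambda$ into four arcs, where arc $k$ is centered at longitude $k\pi/2$ and spans the angle $\pi/2+2(-1)^kf(\lambda)$. Give arc $k$ color $k$, for $k=0,1,2,3$. Give antipodal points the same color, and color the remaining null set arbitrarily. Color $0$ has measure
\[\frac14+\frac1\pi\int_0^{\pi/2}f(\lambda)\cos\lambda\,d\lambda=\frac14-\frac{\tau N}\pi+O(\tau).\]
Hence this coloring differs from every octahedral one on a set of measure at least $c\tau N$.

To bound the defect, we may move both points of a random orthogonal pair to the northern hemisphere. Let $\lambda,\lambda'$ be their latitudes. Their longitudes differ by $\pi/2+\Delta$, where $\sin\Delta=\tan\lambda\tan\lambda'$, so $\Delta\ge\lambda\lambda'$. Given the latitudes, the first longitude is uniform. Thus the pair is monochromatic with conditional probability at most $(w-\Delta)_+$, where
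\[w=|f(\lambda)+f(\lambda')|=2\tau\,\big|\log(\lambda_*\lambda'_*/\tau)\big|.\]
The numbers $\sin\lambda,\sin\lambda'$ are distributed as the absolute values of two coordinates of a uniform point of $\es$. So $(\lambda,\lambda')$ has density $2/(\pi\cos\Delta)$, which is at most $1$ where $\Delta\le w$. The defect is therefore at most $\iint(w-\lambda\lambda')_+\,d\lambda\,d\lambda'$.

The region $\min(\lambda,\lambda')<\tau$ contributes $O(\tau^2)$. On the rest, the substitution $r=\lambda\lambda'/\tau$ gives at most
\[\tau^2\int_\tau^{\pi/2}\frac{d\lambda}\lambda\int_0^\infty\big(2|\log r|-r\big)_+\,dr=O(\tau^2N).\]
So the defect is at most $C\tau^2N$. For small $\eps$ we choose $\tau$ with $C\tau^2N=\eps$, and then $\tau N$ has order $\sqrt{\eps\log(1/\eps)}$. For the remaining values of $\eps$ a fixed $\tau$ suffices. This proves Theorem \ref{stable}.

\section{Final remarks}\label{C}

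\subsection{Examples}
To color the boundaries of the orthants, take a rational curve of rotations $\rho(t)$ with $\rho(0)=I$, such that no coordinate of $\rho(t)x$ vanishes identically for any $x\ne0$. Such a curve is obtained by polynomial interpolation in Cayley coordinates. Give $x$ the color of the double orthant containing $\rho(t)x$ for all small $t>0$. Every finite set is then colored like a rotated copy lying in the open orthants. So this semialgebraic coloring is orthogonal and has at most $n$ colors on each great circle. Splitting one double orthant between two colors shows that $n+1$ cannot be replaced by $n+2$ in Theorem \ref{circles}.

On $\mathbb S^3$, use the four standard double orthants where $x_1x_2>0$. Where $x_1x_2<0$, use those of a basis in which $e_3,e_4$ have been rotated by $\pi/4$ in their plane. Treating the boundaries as above gives an orthogonal 8-coloring which is not octahedral.

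\subsection{Regularity}
We have not proved Theorem \ref{circles} for arbitrary classes, and for $n\ge4$ we have not proved it for measurable ones. One obstacle in higher dimensions is the continuity of the averaged map $G$, which may fail if the boundaries of the classes contain arcs in all directions.

\begin{question*}
Let $n\ge4$. Is a measurable orthogonal coloring of $\sn$ octahedral whenever every great circle meets at most $n$ classes?
\end{question*}

\end{document}
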